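\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\begin{document}
\title{Floer Simple Knots and Gabai's Internal Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that a closed, oriented, irreducible three-manifold with nonzero Thurston norm contains no nontrivial rationally null-homologous Floer simple knot. Comparing the two basepoints of the knot shows that Floer simplicity keeps it rationally null-homologous under cutting and regluing. This is incompatible with Gabai's internal hierarchy of a closed manifold built from the knot exterior.

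\noindent\textbf{Key words}: Floer Simple Knot, Thurston Norm, Internal Hierarchy, Surgery Exact Triangle.
\end{abstract}

\section{Introduction}

A rationally null-homologous knot $K$ in a closed oriented three-manifold $Y$ filters the complex $\widehat{CF}(Y)$, so that
\[
\dim\HFK(Y,K)\geq\dim\HF(Y).
\]
If the two sides agree, $K$ is said to be \emph{Floer simple}.

Ni \cite{Ni} showed that an irreducible $Y$ with nonzero Thurston norm contains no nontrivial null-homotopic Floer simple knot, and asked whether the same holds for rationally null-homologous knots. His method is Gabai's internal hierarchy \cite{Gabai}, which turns $Y$ into a surface bundle by repeatedly cutting and regluing along surfaces. The obstacle to extending it is that regluing can make the knot homologically essential.

Chen \cite{Chen} recently answered Ni's question by a different route. That proof constructs balanced sutured manifolds, compares their Floer homology with that of a closed pair through a neck-stretching analysis, and then applies Binns's classification of Floer minimal knots in sutured manifolds \cite{Binns}.

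We show that the obstacle never occurs for a Floer simple knot. The two basepoints of $K$ assign to each generator two $\Spinc$ structures, which differ by $\pm\operatorname{PD}[K]$. If the relevant part of knot Floer homology has the smallest possible rank, its support must be invariant under this translation. The support is finite, so $[K]$ is torsion. This leads to a proof that uses neither the closure comparison nor Binns's theorem, and performs no sutured decomposition beyond those inside Gabai's theorem.

The result we prove is the following.

\begin{theorem}[Chen]\label{thm:main}
Let $Y$ be a closed irreducible three-manifold with nonzero Thurston norm. Every rationally null-homologous Floer simple knot in $Y$ is the unknot.
\end{theorem}

We deduce it from a statement that does not require $Y$ to be irreducible. For a closed connected surface $G\subset Y\setminus K$ of genus greater than one, put
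\[
\Spinc(Y|G)=\{\s\in\Spinc(Y):\langle c_1(\s),[G]\rangle=\chi(G)\},
\]
and let $\HFK(Y,K|G)$ and $\HF(Y|G)$ be the summands supported on this set.

\begin{theorem}\label{thm:strict}
Let $K\subset Y$ be a rationally null-homologous knot with irreducible exterior $X$. Let $G\subset X$ be a closed connected surface of genus greater than one that is norm-minimizing in $X$. Then
\[
\dim\HFK(Y,K|G)>\dim\HF(Y|G).
\]
\end{theorem}

The proof starts by gluing a figure-eight knot exterior $Z$ to $X$, with the longitude of $Z$ attached to the meridian of $K$. We then follow an internal hierarchy of the closed manifold $X\cup Z$. Its surfaces can be kept away from $Z$ as long as $K$ stays rationally null-homologous. If Theorem~\ref{thm:strict} failed, this would hold at every stage. But the complement of the last surface is a product, which cannot contain the incompressible torus $\partial Z$.

Several ideas are borrowed. Following extremal Floer groups along the hierarchy is Ni's strategy, which builds on Kronheimer--Mrowka \cite{KM}. The comparison with a rank over a field of rational functions, and the invariance of that rank under regluing, come from Section~5 of \cite{Chen}; we prove the versions we need. Sahamie \cite{Sahamie} studied the symmetries of knot Floer homology for homologically essential knots. In sutured manifolds, Binns, following Li--Xie--Zhang \cite{LXZ}, obstructs minimality by comparing the spans of gradings, an argument related to our Proposition~\ref{prop:shift}. Gluing in a hyperbolic piece to control surfaces is a familiar device. What we add is Proposition~\ref{prop:shift} and its combination with the hierarchy of $X\cup Z$.

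\section{Preliminary}

Three-manifolds are compact, connected and oriented. Surfaces are oriented and embedded. Singular homology has integer coefficients. As in \cite{Chen}, Floer homology has coefficients in $\F=\F_2$ unless we say otherwise.

\subsection{The Thurston norm and the internal hierarchy}

For a surface $S$ with components $S_i$, let $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$. For $h\in H_2(M)$, let $x_M(h)$ be the least value of $\chi_-$ on a closed surface representing $h$. A closed surface is \emph{norm-minimizing} if it attains this value in its class. A connected norm-minimizing surface of genus greater than one is incompressible and homologically nontrivial.

To \emph{reglue} $M$ along a closed connected surface $G$ is to cut $M$ open along $G$ and glue it back by an orientation-preserving diffeomorphism of $G$. We regard $G$ as a surface in the new manifold as well. If $M$ is irreducible and $G$ is incompressible, the same is true after regluing.

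For closed $M$, a \emph{basic class} is a class $c_1(\mathfrak t)$ with $HF^+(M,\mathfrak t;\mathbb Z)\neq0$. Following \cite{Ni}, set
\[
\mathcal B_M(h)=\{\theta\text{ basic}:\langle\theta,h\rangle=-x_M(h)\}.
\]
The next theorem is due to Ozsv\'ath--Szab\'o \cite{OSapp,OSgenus}. For this untwisted form, see Section~2 of \cite{NiCos} or Theorem~2.2 of \cite{HN}.

\begin{theorem}\label{thm:norm}
Let $M$ be closed and $h\in H_2(M)$. Every basic class $\theta$ satisfies $|\langle\theta,h\rangle|\le x_M(h)$. There is a $\Spinc$ structure $\mathfrak t$ with $\langle c_1(\mathfrak t),h\rangle=-x_M(h)$ and $\HF(M,\mathfrak t;\mathbb Q)\neq0$. In particular, $c_1(\mathfrak t)\in\mathcal B_M(h)$ and $\HF(M,\mathfrak t;\F)\ne0$.
\end{theorem}

We use Gabai's theorem in the form proved by Ni (Definition~3.4 and Theorem~3.5 of \cite{Ni}).

\begin{theorem}[Internal hierarchy]\label{thm:hierarchy}
Let $W$ be closed and irreducible, and let $G\subset W$ be a connected norm-minimizing surface of genus greater than one. There are a closed connected surface $F$ and a sequence of pairs
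\[
(W,G)=(W_0,G_0),\ (W_1,G_1),\ \ldots,\ (W_n,G_n)=(F\times S^1,F\times\{\mathrm{pt}\})
\]
such that each $G_i$ is connected and norm-minimizing in $W_i$, the manifold $W_{i+1}$ is obtained by regluing $W_i$ along $G_i$, and
\[
\mathcal B_{W_{i+1}}([G_{i+1}])\subset\mathcal B_{W_{i+1}}([G_i]).
\]
\end{theorem}

We need the last condition only through its effect on the norm.

\begin{lemma}\label{lem:face}
Let $M$ be closed, write $x=x_M$, and suppose $\mathcal B_M(b)\subset\mathcal B_M(a)$. For $m=2x(a)$, we have
\[
x(mb-a)\le m\,x(b)-x(a).
\]
\end{lemma}

\begin{proof}
Choose $\theta\in\mathcal B_M(mb-a)$, so that $x(mb-a)=-m\langle\theta,b\rangle+\langle\theta,a\rangle$. If $\theta\in\mathcal B_M(b)$, then $\theta\in\mathcal B_M(a)$ and equality holds. Otherwise $-\langle\theta,b\rangle\le x(b)-1$. Since $\langle\theta,a\rangle\le x(a)$, we get $x(mb-a)\le m\,x(b)-m+x(a)=m\,x(b)-x(a)$.
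\end{proof}

\subsection{Knot Floer homology}

Let $K$ be any oriented knot in a closed manifold $Y$, with exterior $X$ and meridian $\mu$. The map $H_2(X)\to H_2(Y)$ is injective, and its image consists of the classes $h$ with $h\cdot K=0$. The knot is rationally null-homologous exactly when $\mu$ has infinite order in $H_1(X)$.

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ be a Heegaard diagram for $(Y,K)$. By Lemma~2.19 of \cite{OSinv}, every generator $\mathbf x$ satisfies
\begin{equation}\label{eq:shift}
\s_z(\mathbf x)=\s_w(\mathbf x)+\kappa,\qquad \kappa=\pm\operatorname{PD}[K],
\end{equation}
where the sign is fixed by conventions.

Suppose the diagram is weakly admissible for $w$; that is, each nonzero periodic domain with $n_w=0$ has coefficients of both signs. Let $C_w(\s)$ be the finite free $\F[t]$-complex on the generators with $\s_w(\mathbf x)=\s$, with differential
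\[
\partial\mathbf x=\sum_{\mathbf y}\ \sum_{\substack{\varphi\in\pi_2(\mathbf x,\mathbf y)\\ \operatorname{ind}(\varphi)=1,\ n_w(\varphi)=0}}
\#\widehat{\mathcal M}(\varphi)\,t^{n_z(\varphi)}\,\mathbf y.
\]
Write $C_w(Y,K)=\bigoplus_\s C_w(\s)$. Setting $t=0$ in $C_w(\s)$ gives the complex $\widehat{CFK}(Y,K,\s)$. Its homology $\HFK(Y,K,\s)$ is an invariant of $(Y,K,\s)$, and vanishes for all but finitely many $\s$. Put
\[
k(\s)=\dim\HFK(Y,K,\s),\qquad k(Y,K|G)=\dim\HFK(Y,K|G).
\]

We record three standard facts about these groups.

\begin{theorem}[Adjunction inequality]\label{thm:adjunction}
For any knot $K$, if $k(\s)>0$, then $|\langle c_1(\s),h\rangle|\le x_X(h)$ for all $h\in H_2(X)$.
\end{theorem}

See \cite{Sahamie}. This is also what the proof of Theorem~7.1 in \cite{OSapp} gives. That proof builds a diagram, starting from a neighborhood of a surface, in which no generator violates the inequality. When the surface misses $K$, the construction can be completed to a diagram for $(Y,K)$.

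\begin{proposition}[Surgery triangle]\label{prop:triangle}
Let $K$ be any knot, let $c\subset X$ be a framed knot, and let $G\subset X\setminus c$ be a closed surface. Let $Y_\infty=Y$, $Y_0$ and $Y_1$ be the corresponding surgeries on $c$. For $R=\F[t]/(t)$ or $R=\F(t)$, the three groups $H_*(C_w(Y_j,K)\otimes R)$ form an exact triangle whose maps preserve $\langle c_1(\s),[G]\rangle$.
\end{proposition}

\begin{proof}
This is the triangle of Section~4 of \cite{OSbranch} with weights; Section~8 of \cite{AE} gives a more general version. Arrange that $K$ meets the $\beta$-handlebody in a short trivial arc away from $c$. Then there is a surgery quadruple $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma,\boldsymbol\delta)$, weakly admissible for $w$, in which $w$ and $z$ lie in the same component of $\Sigma\setminus(\boldsymbol\beta\cup\boldsymbol\gamma\cup\boldsymbol\delta)$.

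In the argument of \cite{OSbranch}, weight each polygon with $n_w=0$ by $t^{n_z}$. The associativity relations persist because $n_z$ is additive. A polygon with no side on $\boldsymbol\alpha$ has $n_z=n_w=0$, so the model computations are unchanged. The triangle map to a small translate of the attaching curves is still an isomorphism, being the nearest-point map plus terms of lower order in the energy filtration. This gives exactness. The maps are sums over $\Spinc$ structures on the surgery cobordisms, and these cobordisms contain $G\times[0,1]$, so the evaluation on $[G]$ is preserved.
\end{proof}

The third fact is a case of Thurston norm detection; compare Theorem~4 of \cite{FJR}. We include the usual derivation from the closed case, since we need it over $\F$.

\begin{proposition}\label{prop:nonzero}
Under the hypotheses of Theorem~\ref{thm:strict}, we have $k(Y,K|G)>0$.
\end{proposition}

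\begin{proof}
Fix a longitude $\lambda$, and let $Y_n$ be the filling of $X$ along $n\mu+\lambda$. By Hatcher's theorem \cite{Hatcher}, only finitely many slopes on $\partial X$ are boundary slopes of incompressible, boundary-incompressible surfaces. Take $n$ large, so that $n\mu+\lambda$ is not one of them.

Among the norm-minimizing surfaces in $Y_n$ homologous to $G$, choose $S$ to meet the filling solid torus in the fewest meridian disks. Compressions inside $X$ increase neither $\chi_-$ nor the number of disks, so we may assume $S\cap X$ is incompressible. By the choice of $n$, a component of $S\cap X$ with boundary is boundary-compressible, hence a boundary-parallel annulus. It caps off to a null-homologous sphere, and deleting this sphere would remove two disks. Thus $S\subset X$. Since $H_2(X)\to H_2(Y_n)$ is injective, $x_{Y_n}([G])=x_X([G])=-\chi(G)$. Theorem~\ref{thm:norm} now gives $\mathfrak t\in\Spinc(Y_n|G)$ with $\HF(Y_n,\mathfrak t)\neq0$.

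For large $n$, the large surgery formula (Section~4 of \cite{OSrat}) identifies $\HF(Y_n,\mathfrak t)$ with the homology of a subquotient $\{\max(i,j)=0\}$ of the full knot complex. This complex lies over some $\s\in\Spinc(Y)$ that is cobordant to $\mathfrak t$ through the surgery cobordism, so $\s\in\Spinc(Y|G)$. Filtering it by $i+j$ gives the associated graded complex $\widehat{CFK}(Y,K,\s)$. Hence $k(\s)>0$.
\end{proof}

\section{Constructing a Closed Manifold}

Let $Z$ be the exterior of the figure-eight knot. We use that $Z$ is irreducible with incompressible boundary, that it contains no essential annulus, and that $H_2(Z)=0$. Given a knot exterior $X$, form
\[
W=X\cup_T Z
\]
by gluing the boundary tori so that the Seifert longitude of $Z$ is identified with $\mu$.

\begin{lemma}\label{lem:W}
Suppose that $K$ is rationally null-homologous, that $X$ is irreducible, and that $H_2(X)\neq0$. Then the following hold.
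\begin{enumerate}
\item[(a)] $W$ is irreducible, and $T$ is incompressible in $W$.
\item[(b)] Inclusion induces an isomorphism $H_2(X)\cong H_2(W)$, under which $x_X=x_W$.
\item[(c)] Every connected norm-minimizing surface in $W$ of genus greater than one can be isotoped into $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is irreducible and is not a solid torus, its boundary is incompressible. This gives (a).

The kernel of $H_1(T)\to H_1(Z)$ is generated by $\mu$, which has infinite order in $H_1(X)$. So $H_1(T)\to H_1(X)\oplus H_1(Z)$ is injective. Also, $T$ bounds on both sides and $H_2(Z)=0$. The Mayer--Vietoris sequence therefore gives $H_2(X)\cong H_2(W)$, and shows that every closed surface transverse to $T$ meets it in a null-homologous collection of curves.

Let $S\subset W$ be norm-minimizing and incompressible, without sphere components. Every class has such a representative. Isotope $S$ to minimize $|S\cap T|$. We claim that $S\cap T=\emptyset$.

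The intersection curves are essential in both $S$ and $T$, so every component of $S\cap X$ and of $S\cap Z$ has $\chi\le0$. An annulus component of $S\cap Z$ would be boundary-parallel, contrary to minimality. Hence, if $S\cap T\neq\emptyset$, then $\chi(S\cap Z)<0$. The curves of $S\cap T$ are parallel and sum to zero in $H_1(T)$. Repeatedly joining adjacent, oppositely oriented curves by annuli near $T$, we close up $S\cap X$ to a surface $S'\subset X$. It is homologous to $S$ because $H_2(Z)=0$, and it has no sphere components. Thus
\[
\chi_-(S')=-\chi(S\cap X)<-\chi(S)=\chi_-(S),
\]
a contradiction. This proves the claim.

Components of $S$ lying in $Z$ are null-homologous, which gives (c). Discarding them shows $x_X\le x_W$. The reverse inequality is immediate, so (b) follows.
\end{proof}

\section{Floer Simplicity along the Hierarchy}

\subsection{A rank comparison at both basepoints}

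Let $K\subset Y$ be any knot. Let $\Lambda_K$ be the field $\F(t)$, with $h\in H_2(Y)\cong H^1(Y)$ acting by $t^{h\cdot K}$. Using Floer homology with twisted coefficients (Section~8 of \cite{OSapp}), define
\[
r(\s)=\dim_{\F(t)}\HF(Y,\s;\Lambda_K).
\]
The automorphism $t\mapsto t^{-1}$ shows that $r(\s)$ is unchanged if we replace $h\cdot K$ by $-h\cdot K$. If $K$ is rationally null-homologous, the action is trivial and
\begin{equation}\label{eq:untwisted}
r(\s)=\dim\HF(Y,\s).
\end{equation}

\begin{lemma}\label{lem:compare}
For every $\s\in\Spinc(Y)$, the homology of $C_w(\s)\otimes\F(t)$ has dimension $r(\s)$. Moreover,
\[
k(\s)\ge r(\s)\qquad\text{and}\qquad k(\s-\kappa)\ge r(\s).
\]
\end{lemma}

\begin{proof}
The function $n_z-n_w$ is additive on domains. On a periodic domain representing $h$, it equals $\pm h\cdot K$. So, after rescaling the generators by powers of $t$, the complex $C_w(\s)\otimes\F(t)$ is the twisted complex of $(Y,\s)$ with basepoint $w$. This proves the first assertion.

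A complex with $N$ generators over a field has homology of dimension $N-2\operatorname{rank}\partial$. The rank of a matrix over $\F[t]$ cannot increase when we set $t=0$. Hence $k(\s)\ge r(\s)$.

Now take a diagram that is weakly admissible for $z$, and exchange the roles of the basepoints. We obtain a complex $C_z(\s)$ on the generators with $\s_z(\mathbf x)=\s$, which counts disks with $n_z=0$ and weight $t^{n_w}$. Over $\F(t)$ it is the twisted complex of $(Y,\s)$ with basepoint $z$ and the opposite sign of twisting. Its homology therefore again has dimension $r(\s)$. At $t=0$ it is $\widehat{CFK}(Y,K,\s-\kappa)$, by \eqref{eq:shift}. The same rank argument gives $k(\s-\kappa)\ge r(\s)$.
\end{proof}

For the rest of this section, $G\subset X$ is a closed connected surface of genus greater than one. Let $r(Y,K|G)$ be the sum of $r(\s)$ over $\Spinc(Y|G)$.

\begin{definition}
The knot $K$ is \emph{$G$-simple} if $k(Y,K|G)=r(Y,K|G)$.
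\end{definition}

By Lemma~\ref{lem:compare}, this holds if and only if $k(\s)=r(\s)$ for every $\s\in\Spinc(Y|G)$. The following observation is the key to the proof.

\begin{proposition}\label{prop:shift}
If $K$ is $G$-simple and $k(Y,K|G)>0$, then $K$ is rationally null-homologous.
\end{proposition}

\begin{proof}
Since $G$ misses $K$, the set $\Spinc(Y|G)$ is invariant under translation by $\kappa$. For $\s$ in this set,
\[
k(\s-\kappa)\ge r(\s)=k(\s).
\]
Choose such an $\s$ with $k(\s)>0$. Then $k(\s-j\kappa)>0$ for all $j\ge0$. As $k$ has finite support, $\kappa$ is torsion.
\end{proof}

\subsection{Invariance under regluing}

\begin{lemma}\label{lem:reglue}
If $(Y',K')$ is obtained by regluing $(Y,K)$ along $G$, then
\[
k(Y',K'|G)=k(Y,K|G)\qquad\text{and}\qquad r(Y',K'|G)=r(Y,K|G).
\]
\end{lemma}

\begin{proof}
Dehn twists about nonseparating curves generate the mapping class group of $G$, so it is enough to treat one such twist. Exchanging $Y$ and $Y'$ if necessary, we have $Y'=Y_1$, where the surgery curve $c$ is nonseparating on a parallel copy of $G$ and carries the surface framing.

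In $Y_0$, this parallel copy compresses along $c$ to a connected surface of genus $g(G)-1\ge1$ in the complement of $K$. Hence the norm of $[G]$ in that complement is at most $2g(G)-4$. By Theorem~\ref{thm:adjunction}, $k(Y_0,K|G)=0$. By Lemma~\ref{lem:compare}, $r(Y_0,K|G)=0$ as well. Now restrict the two triangles of Proposition~\ref{prop:triangle} to the summands with $\langle c_1(\s),[G]\rangle=\chi(G)$. The $Y_0$ term vanishes in each, so the other two terms are isomorphic.
\end{proof}

\subsection{One step of the hierarchy}

Call $(Y,K,G)$ a \emph{simple triple} if it satisfies the hypotheses of Theorem~\ref{thm:strict} and $K$ is $G$-simple. Lemma~\ref{lem:W} applies to every simple triple. Regluing along $G$ produces a pair $(Y',K')$ with exterior $X'$, and it changes $W=X\cup Z$ into $W'=X'\cup Z$. The longitude of $Z$ is still attached to the meridian of the knot.

\begin{proposition}\label{prop:step}
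Let $(Y,K,G)$ be a simple triple, and reglue it along $G$. Suppose $G'\subset W'$ is a connected norm-minimizing surface with $\mathcal B_{W'}([G'])\subset\mathcal B_{W'}([G])$. Then $G'$ can be isotoped into $X'$, and $(Y',K',G')$ is a simple triple.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:nonzero} and Lemma~\ref{lem:reglue}, the knot $K'$ is $G$-simple and $k(Y',K'|G)>0$. So $K'$ is rationally null-homologous, by Proposition~\ref{prop:shift}. Theorem~\ref{thm:adjunction} shows that $x_{X'}([G])=-\chi(G)>0$. Also, $X'$ is irreducible because $G$ is incompressible in $X$. Thus Lemma~\ref{lem:W} applies to $W'$. We identify $H_2(X')$ with $H_2(W')$ and write $x$ for the common norm.

Put $a=[G]$, $b=[G']$ and $m=2x(a)$. Lemma~\ref{lem:face} gives
\begin{equation}\label{eq:face}
0\le x(mb-a)\le m\,x(b)-x(a).
\end{equation}
Hence $x(b)>0$, and $G'$ has genus greater than one. By Lemma~\ref{lem:W}(c), we may isotope $G'$ into $X'$, where it is norm-minimizing.

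It remains to show that $k(\s)=r(\s)$ for each $\s\in\Spinc(Y'|G')$. If $k(\s)=0$, this follows from Lemma~\ref{lem:compare}. If $k(\s)>0$, then Theorem~\ref{thm:adjunction} and \eqref{eq:face} give
\[
\langle c_1(\s),a\rangle
=-m\,x(b)-\langle c_1(\s),mb-a\rangle
\le-m\,x(b)+x(mb-a)\le-x(a).
\]
Theorem~\ref{thm:adjunction} applied to $a$ gives the reverse inequality. So $\s\in\Spinc(Y'|G)$, and $k(\s)=r(\s)$ because $K'$ is $G$-simple.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By \eqref{eq:untwisted} and Lemma~\ref{lem:compare}, the non-strict inequality holds. Suppose it is an equality. Then $(Y,K,G)$ is a simple triple. By Lemma~\ref{lem:W}, the manifold $W=X\cup Z$ is irreducible and $G$ is norm-minimizing in it. Let $(W_i,G_i)$, $0\le i\le n$, be the sequence given by Theorem~\ref{thm:hierarchy}.

Apply Proposition~\ref{prop:step} repeatedly. For each $i$, after an isotopy of $G_i$, we obtain a simple triple $(Y_i,K_i,G_i)$ whose knot exterior $X_i$ satisfies $W_i=X_i\cup Z$. For $i=n$, this says that $F$ has genus greater than one and that the torus $\partial Z\subset F\times S^1$ is disjoint from a fiber. The torus is incompressible by Lemma~\ref{lem:W}(a). Therefore $\mathbb Z^2$ injects into $\pi_1(F\times[0,1])=\pi_1(F)$, which is impossible.
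\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\subset Y$ be rationally null-homologous and Floer simple, with exterior $X$. By \eqref{eq:untwisted} and Lemma~\ref{lem:compare}, Floer simplicity forces
\begin{equation}\label{eq:termwise}
\dim\HFK(Y,K,\s)=\dim\HF(Y,\s)\qquad\text{for every }\s\in\Spinc(Y).
\end{equation}

Suppose $X$ is irreducible. We have $H_2(X)\cong H_2(Y)$ and $x_X\ge x_Y$, so some class in $H_2(X)$ has positive norm. A norm-minimizing representative of it has a component $G$ of genus greater than one, and $G$ is itself norm-minimizing. Then Theorem~\ref{thm:strict} contradicts \eqref{eq:termwise}.

So $X$ contains a sphere that bounds no ball in $X$. This sphere bounds a ball in $Y$, which must contain $K$. Hence $(Y,K)=Y\#(S^3,J)$ for some knot $J$, and the K\"unneth formula \cite{OSknot} gives
\[
\dim\HFK(Y,K)=\dim\HF(Y)\cdot\dim\HFK(S^3,J).
\]
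Since $\HF(Y)\neq0$ by Theorem~\ref{thm:norm}, we get $\dim\HFK(S^3,J)=1$. Knot Floer homology in $S^3$ is nonzero in the Alexander gradings $\pm g(J)$ \cite{OSgenus,Juhasz}, so $g(J)=0$. Thus $K$ is the unknot.
\end{proof}

\end{document}
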